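# Geodesics and longest common subsequences in affine Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that word length in the affine Artin group of type $\tilde A_n$, $n\ge 7$, computes the length of a longest common subsequence of two binary strings. We deduce that no regular language of geodesics in the standard generators represents every element of the group. For $n\ge5$ we show that the language of all geodesics is not regular. The obstruction comes from a horizontal root system with two components.

## 1. Introduction

The $K(\pi,1)$ conjecture was proved for affine Artin groups by Paolini and Salvetti [PS21]. Recent preprints of OpenAI prove it for all Artin groups, solve the word problem, and give an Artin group that is not CAT(0) [O26a, O26b, O26c]. It remains to understand how much of the geometry of an Artin group a finite automaton can describe. The central question is whether every Artin group is biautomatic [BDM09, Question 10.12]. The strongest positive results provide regular normal forms that are geodesic in the standard generators.

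In this paper we show that such normal forms do not exist for the affine braid groups, once the rank is moderately large.

**Main Theorem** (Theorems 7.1 and 7.5). *Let $G$ be the Artin group of type $\tilde A_n$, with its standard generators.*

1. *If $n\ge5$, the language of geodesic words is not regular.*
2. *If $n\ge7$, no regular language of geodesic words maps onto $G$.*

Geodesics are regular for the three-strand braid group [Sab04], for dihedral Artin groups [MM06], and for Artin groups of large type [HR12]. The last class includes $\tilde A_2$, and its groups are shortlex automatic. Geodesics can be found in quadratic time if there is no subdiagram of type $A_3$ or $B_3$ [B+]. They are also regular in Garside groups, over the larger set of Garside generators [CM04]. In the other direction, recognizing shortest braid words is co-NP-complete when the number of strands is part of the input [PR91]. Virtually abelian groups with specially chosen generators and with properties (1) and (2) were found by Cannon [E+92, Example 4.4.2] and by Neumann and Shapiro [NS97], respectively.

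The Main Theorem has the following consequences.

- For $n\ge5$, the standard generators fail the falsification by fellow traveller property, since that property implies regularity of geodesics [NS95].
- For $n\ge7$, they carry no geodesic automatic structure, although $G$ is biautomatic [CP03].
- The same conclusions hold for every Artin group having $G$ as a standard parabolic subgroup. Indeed, a geodesic word for an element of such a subgroup uses only generators of that subgroup [CP14].

These results fall short of the main open problems. They do not decide whether all Artin groups are biautomatic or linear, and they are narrower in scope than the $K(\pi,1)$ theorems above.

### 1.1. Outline of the proof and open questions

Write $n+1=p+q$. A $(p,q)$-bigon Coxeter element has a horizontal root system of type $A_{p-1}\sqcup A_{q-1}$. The presence of two components is what prevents the noncrossing partition poset from being a lattice [MS17, PS21].

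In terms of braids in an annulus, the two components are two layers, of $p$ and $q$ strands, which can be braided independently. We encode one string in each layer as a sequence of forward and backward rotations. Rotating both layers in the same direction at once saves two crossings. Thus every common subsequence of the two strings gives a short word.

The main point is that there is no other way to save crossings. After each rotation we insert a high power of a full twist. Annular projections then force a short diagram to perform the rotations one at a time, and in order.

Our argument does not cover $\tilde A_3$, $\tilde A_4$, or the other affine types. The types $\tilde E_6,\tilde E_7,\tilde E_8$ are natural next cases, since their horizontal root systems also have two components of rank at least two.

### 1.2. Summary of additional results

Fix $p,q\ge3$ and an integer $M\ge1$. To strings $u,v$ over $\{+,-\}$ we associate a braid $g(u,v)$, and $\|g(u,v)\|$ denotes the word length of the corresponding element of $G$. Set
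$$\lambda(u,v)=\big(Mp(p-1)+q-1\big)|u|+\big(Mq(q-1)+p-1\big)|v|.$$
Let $\delta_1$ be the Levenshtein distance. Let $\delta_2(u,v)=|u|+|v|-2\operatorname{lcs}(u,v)$, where $\operatorname{lcs}$ is the length of a longest common subsequence.

**Theorem A** (Theorem 6.2). *There is a constant $M_0(p,q)$ such that, for $M\ge M_0$ and all $u,v$,*
$$\lambda(u,v)+\delta_1(u,v)\ \le\ \|g(u,v)\|\ \le\ \lambda(u,v)+\delta_2(u,v).$$
*If $p,q\ge4$, the second inequality is an equality.*

**Theorem B** (Corollary 6.3). *Let $n\ge7$ and $\epsilon>0$. Unless the Strong Exponential Time Hypothesis fails, the geodesic length in $G$ of a word of length $\ell$ cannot be computed in time $O(\ell^{2-\epsilon})$.*

### 1.3. Structure of this paper

Section 2 collects the background. In Section 3 we construct $g(u,v)$ and prove the upper bound. Sections 4 and 5 contain the combinatorial and the topological ingredients of the lower bound, which is proved in Section 6. The Main Theorem is proved in Section 7.

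## 2. Background

### 2.1. Annular braids

Let $N=n+1=p+q$, with $p,q\ge3$. The group $G$ has generators $\sigma_i$ for $i\in\mathbb Z/N$. Cyclically adjacent generators satisfy the braid relation, and all other pairs commute.

Consider the annulus $\mathbb A=\mathbb R/N\mathbb Z\times(-1,1)$, whose coordinates we call *angle* and *height*. Fix $N$ base points with angles $1,\dots,N$. The first $p$ have height $\frac12$ and are *red*. The other $q$ have height $-\frac12$ and are *blue*. Let $\mathcal B$ be the fundamental group of the space of unordered configurations of $N$ points in $\mathbb A$, with paths composed from left to right.

A *diagram* is a piecewise linear loop of configurations in which the angles are distinct, except at finitely many *crossings*. At a crossing, exactly two angles pass each other transversally, and the higher strand passes *over* the other one.

Identify $\sigma_i$ with the half twist of the points at angles $i$ and $i+1$. Let $\rho$ be the braid without crossings that takes each base point to the next. Then
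$$\mathcal B=G\rtimes\langle\rho\rangle,$$
where $\rho$ permutes the $\sigma_i$ cyclically [KP02, CP03]. In particular $\rho^N$ is central.

A diagram with $K$ crossings represents $w\rho^e$ for some word $w$ of length $K$. Conversely, every such $w\rho^e$ has a diagram with $K$ crossings. Therefore the minimal number of crossings of $g\rho^e$ is the word length of $g\in G$. We denote it by $\|g\rho^e\|$.

A strand has the color of its starting point. A crossing is *mixed* if its strands have different colors, and *monochrome* otherwise.

### 2.2. Edit distances

For $s\in\{1,2\}$, let $\delta_s(u,v)$ be the least cost of turning a string $u$ into a string $v$, where insertions and deletions cost $1$ and substitutions cost $s$. These are metrics on the strings over any alphabet, and they agree with the functions of Section 1.2.

**Lemma 2.1.** *For every $m\ge0$ we have $\delta_1({+}^m{-}^m,\,{-}^m{+}^m)\ge2m$.*

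*Proof.* The distance equals $\delta_1(+^m,v_1)+\delta_1(-^m,v_2)$ for some factorization ${-}^m{+}^m=v_1v_2$. The string $v_1$ either contains no plus sign or contains $m$ minus signs. In both cases $\delta_1(+^m,v_1)\ge m$. Symmetrically, $\delta_1(-^m,v_2)\ge m$. ∎

### 2.3. Annular projections

Let $\Sigma$ be a torus with at least three punctures. A *curve* is an essential simple closed curve, considered up to isotopy. Two curves *miss* each other if their geometric intersection number is zero, and they *cross* otherwise. A *multicurve* is a nonempty set of curves that pairwise miss each other. It crosses a curve $c$ if one of its elements does.

For multicurves $\Gamma,\Gamma'$ crossing $c$, let $d_c(\Gamma,\Gamma')\in\mathbb N$ be the diameter of the union of their projections to the annular complex of $c$. These functions are symmetric, satisfy the triangle inequality, and are equivariant under homeomorphisms. Denote by $T_c$ the Dehn twist about $c$.

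**Theorem 2.2** ([MM00, Section 2.4], [Beh06, Theorem 4.3]). *There is an integer $D\ge1$, depending only on $\Sigma$, with the following properties.*

1. *If $\Gamma,\Gamma'$ cross $c$ and $\Gamma\cup\Gamma'$ is a multicurve, then $d_c(\Gamma,\Gamma')\le1$.*
2. *If $\Gamma$ crosses $c$, then $d_c(\Gamma,T_c^M\Gamma)\ge|M|-D$.*
3. *If $c$ crosses $c'$ and $\Gamma$ crosses both, then $d_c(c',\Gamma)\le D$ or $d_{c'}(c,\Gamma)\le D$.*

## 3. Braids with two layers

Let $\alpha\in\mathcal B$ be the *red rotation*. It moves the red point at angle $i<p$ to angle $i+1$, and the red point at angle $p$ to angle $N+1$. Similarly, the *blue rotation* $\beta$ moves the blue point at angle $i<N$ to angle $i+1$, and the blue point at angle $N$ to angle $N+p+1$. These motions have constant speed and constant height.

Call $\sigma_1,\dots,\sigma_{p-1}$ the *red generators*, and $\sigma_{p+1},\dots,\sigma_{N-1}$ the *blue generators*. The braid $\alpha$ and the red generators are supported in the upper half of $\mathbb A$. Therefore they commute with $\beta$ and with the blue generators. Consider the full twists
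$$\tau=(\sigma_1\cdots\sigma_{p-1})^p,\qquad \tau'=(\sigma_{p+1}\cdots\sigma_{N-1})^q.$$

**Definition 3.1.** Identify $\pm$ with $\pm1$. For $u=u_1\cdots u_k$ and $v=v_1\cdots v_{k'}$, define
$$R(u)=\alpha^{u_1}\tau^M\cdots\alpha^{u_k}\tau^M,\qquad B(v)=\beta^{v_1}\tau'^M\cdots\beta^{v_{k'}}\tau'^M,\qquad g(u,v)=R(u)B(v).$$

**Lemma 3.2.** *Let $x$ be obtained from $\alpha^{u_1}\cdots\alpha^{u_k}$ by inserting red generators and their inverses. Let $y$ be obtained from $\beta^{v_1}\cdots\beta^{v_{k'}}$ by inserting blue generators and their inverses. If $H$ letters are inserted in total, then*
$$\|xy\|\le H+qk+pk'-2\operatorname{lcs}(u,v).$$
*In particular, $\|g(u,v)\|\le\lambda(u,v)+\delta_2(u,v)$.*

*Proof.* The diagrams of $\alpha$ and $\beta$ have $q$ and $p$ crossings. Now perform the two motions simultaneously. The last red strand crosses the first $q-1$ blue strands, the last blue strand crosses the first $p-1$ red strands, and there is no other crossing. So $(\alpha\beta)^{\pm1}$ has a diagram with $p+q-2$ crossings.

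The factors of $x$ commute with those of $y$. Shuffle them so that the rotations paired by a longest common subsequence become adjacent. Each such pair saves two crossings. ∎

## 4. Periods and moves

Fix a diagram of a braid that preserves the colors. Lift the angles of its red and blue strands to real functions $x_i(t)$ and $y_j(t)$, with $x_i(0)=i$ and $y_j(0)=p+j$.

A *period* is a maximal time interval without mixed crossings. It is *separated* if the red strands are cyclically consecutive during it. The first and the last period are separated. In a separated period there are *offsets* $a\in\mathbb Z^p$ and $b\in\mathbb Z^q$ such that
$$x_i-Na_i\ <\ y_j-Nb_j\ <\ x_i-Na_i+N\qquad\text{for all } i,j.$$
They are unique up to adding the same integer to all $N$ entries. We write $\equiv$ for equality modulo constant vectors, and $e_i$ for the standard basis vectors.

A *move* is the part of the diagram between a separated period and the next separated period. Let $\kappa\ge1$ be its number of mixed crossings, and let $(\Delta a,\Delta b)$ be the change in the offsets. During the move, the red strand $i$ and the blue strand $j$ cross at least $|\Delta a_i-\Delta b_j|$ times, and the excess is even.

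**Definition 4.1.** A move is *red* if every blue strand takes part in one of its mixed crossings. It is *blue* if every red strand does. The *red letter* of a red move is $\pm$ if $\Delta a\equiv\pm e_i$ for some $i$, and is $*$ otherwise. The *blue letter* of a blue move is defined in the same way from $\Delta b$. A move is *cheap* if $\kappa=N-2$ and $(\Delta a,\Delta b)=\pm(e_i,e_j)$ up to a common constant.

The letters are well defined because $p,q\ge3$. A cheap move is both red and blue, and its two letters agree. If a move is not red, then $\Delta a\equiv0$. Clearly $\kappa\ge q$ for a red move and $\kappa\ge p$ for a blue move.

From now on, set $s=2$ if $p,q\ge4$, and $s=1$ otherwise.

**Lemma 4.2.** *If a move is both red and blue, and is not cheap, then $\kappa\ge N-2+s$.*

*Proof.* Suppose that $\Delta a$ is constant, say $\Delta a=0$. A blue strand $j$ has at least $p$ mixed crossings if $\Delta b_j\neq0$, and at least two otherwise. If $\Delta b\ne0$, we get $\kappa\ge p+2(q-1)\ge N$. If $\Delta b=0$, every strand has at least two mixed crossings, so $\kappa\ge2\max(p,q)\ge N$. The case where $\Delta b$ is constant is symmetric.

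Suppose now that neither vector is constant. For $\theta\in\mathbb Z+\frac12$, let $i_\theta$ and $j_\theta$ count the entries of $\Delta a$ and of $\Delta b$ that exceed $\theta$. Then
$$\kappa\ge\sum_{i,j}|\Delta a_i-\Delta b_j|=\sum_\theta F(i_\theta,j_\theta),\qquad F(i,j)=i(q-j)+j(p-i).$$
We have $F(i,j)\ge q$ if $0<i<p$, and $F(i,j)\ge p$ if $0<j<q$. If these two conditions hold at distinct values of $\theta$, then $\kappa\ge N$.

Otherwise, $\Delta a$ and $\Delta b$ take the same two consecutive values. The sum reduces to one term, with $0<i<p$ and $0<j<q$, and
$$F(i,j)-(N-2)=(i-1)(q-1-j)+(j-1)(p-1-i).$$
The right-hand side vanishes only for $(i,j)=(1,1)$ and $(i,j)=(p-1,q-1)$. In these cases the move is cheap, or else $\kappa\ge N$ by parity.

Finally, if $p,q\ge4$, the right-hand side cannot equal $1$. Indeed, if the first product is $1$, then $(i,j)=(2,q-2)$ and the second product is $(q-3)(p-3)\ge1$. The other case is symmetric. ∎

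## 5. Curves that a short diagram must visit

### 5.1. Chains of large twists

A *path of multicurves* of length $K$ is a sequence $\Gamma_0,\dots,\Gamma_K$ such that each $\Gamma_t\cup\Gamma_{t+1}$ is a multicurve. The next lemma follows a well-known way of using Behrstock's inequality (compare [Man10, BBF15]).

**Lemma 5.1.** *Let $L>4D+1$ be an integer. Let $c_0,\dots,c_k$ be curves such that consecutive ones cross and $d_{c_l}(c_{l-1},c_{l+1})\ge L$ for $0<l<k$. Let $h<m$, and let $\Gamma_0,\dots,\Gamma_K$ be a path of multicurves. Suppose that $\Gamma_0$ misses $c_h$, that $\Gamma_K$ misses $c_m$, and that every $\Gamma_t$ crosses every $c_l$ with $h<l<m$. Then*
$$K\ge(m-h-1)(L-4D-1).$$

*Proof.* We first show that, for $f<l$, the curve $c_f$ crosses $c_l$ and $d_{c_l}(c_f,c_{l-1})\le D$. This is clear for $f=l-1$. For $f<l-1$, induction on $l-f$ gives $d_{c_{l-1}}(c_f,c_l)\ge L-D>D$. Then $c_f$ crosses $c_l$ by part (1) of Theorem 2.2, and the bound follows from part (3). Symmetrically, $d_{c_l}(c_f,c_{l+1})\le D$ for $f>l$.

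For $h<l<m$, let $\psi_l(t)=d_{c_l}(c_{l-1},\Gamma_t)$. We have $\psi_l(0)\le2D$ and $\psi_l(K)\ge L-2D$, and $\psi_l$ changes by at most $1$ at each step. Say that $t$ is *active* for $l$ if $2D<\psi_l(t)<L-2D$. Each $l$ has at least $L-4D-1$ active indices in $\{1,\dots,K\}$.

It remains to check that no $t$ is active for two indices $l<l'$. By part (3), either $d_{c_l}(c_{l'},\Gamma_t)\le D$ or $d_{c_{l'}}(c_l,\Gamma_t)\le D$. In the first case $\psi_l(t)\ge L-2D$, and in the second case $\psi_{l'}(t)\le2D$. ∎

### 5.2. The curves of a string

Embed $\mathbb A$ in the torus $\mathbb T=\mathbb R/N\mathbb Z\times\mathbb R/2\mathbb Z$. A *meridian* is a circle of constant angle. The *red torus* is $\mathbb T$ punctured at the red base points, and the *full torus* is $\mathbb T$ punctured at all base points. Let $\Sigma$ be either of them.

A diagram extends to an isotopy $(H_t)_{t\in[0,1]}$ of $\mathbb T$, supported in $\mathbb A$, with $H_0=\mathrm{id}$. Taking the class of $H_1^{-1}$ defines a homomorphism $\varphi$ from color-preserving braids to the mapping class group of $\Sigma$.

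Let $c$ be the boundary of a thin rectangle around the red base points. Then $\varphi(\tau)=T_c^{\pm1}$. Given $u=u_1\cdots u_k$, define
$$c_h=\varphi\big(R(u_1\cdots u_h)\big)(c),\qquad 0\le h\le k.$$
The curve $c_h$ bounds a disk in $\mathbb A$ whose punctures are exactly the red ones. Lift this disk to the cover of $\mathbb T$ that unwraps the angle. The lift contains red points of angles $i-No_{h,i}$, for a vector $o_h\in\mathbb Z^p$. Modulo constants, $o_h$ depends only on the isotopy class of $c_h$. It is the final red offset of $R(u_1\cdots u_h)$. Therefore
$$o_h-o_{h-1}\equiv u_he_i\quad\text{for some } i. \tag{5.1}$$

The curves $c_{h-1}$ and $c_h$ cross. Otherwise their disks would be nested and contain the same punctures, so the curves would be isotopic, against (5.1). By equivariance,
$$d_{c_h}(c_{h-1},c_{h+1})=d_c\big(\varphi(\alpha^{-u_h})c,\ T_c^{\pm M}\varphi(\alpha^{u_{h+1}})c\big).$$
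By part (2) of Theorem 2.2, this is at least $M$ minus a constant independent of $u$.

Exchanging the colors, we get curves $c'_0,\dots,c'_{k'}$ associated with $v$. Fix $C=C(p,q)$ such that, for every $M>C$, Lemma 5.1 applies to all these sequences of curves with $L-4D-1\ge M-C$.

### 5.3. The multicurves of a diagram

A diagram of $g(u,v)$ determines two paths of multicurves. In both, the meridians chosen at time $t$ are pulled back by $H_t$.

- The *red path* lies in the red torus. It has one term for each period, given by the meridians through the blue points.
- The *full path* lies in the full torus. For each period, it has the term given by one meridian in each gap between adjacent strands of different colors. For each mixed crossing, it has an intermediate term, given by two meridians on either side of the crossing pair and close to it.

The term of a period does not depend on the time chosen in that period. Consecutive terms can be drawn as meridians at one and the same time, so their union is a multicurve. If the diagram has $K$ mixed crossings, the two paths have lengths $K$ and $2K$. Their first terms miss $c_0$. Their last terms miss $c_k$, because $\varphi(B(v))$ fixes $c$.

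**Lemma 5.2.** *If a term of either path misses $c_h$, then it belongs to a separated period, whose red offset satisfies $a\equiv o_h$.*

*Proof.* Isotope $H_t(c_h)$ off the meridians. The disk that it bounds contains no meridian, so it lies in one complementary strip. All the red points then lie in this strip. This rules out the intermediate terms, and shows that the period is separated. A lift of the disk contains the red points of angles $x_i(t)-No_{h,i}$ and lies in a lift of the strip. Hence $a\equiv o_h$. ∎

**Proposition 5.3.** *Suppose that a diagram of $g(u,v)$ has $K$ mixed crossings, with $2K<M-C$. Then it has separated periods $P_0,\dots,P_k$, in chronological order and starting with the first period, such that the term of $P_h$ in the full path misses $c_h$. There is at least one red move between $P_{h-1}$ and $P_h$.*

*Proof.* Given $P_h$ with $h<k$, take the first term from $P_h$ onwards that misses some $c_m$ with $m>h$. Take the least such $m$. By Lemma 5.1 we have $(m-h-1)(M-C)\le2K$, so $m=h+1$. Lemma 5.2 provides $P_{h+1}$. The last statement follows from (5.1). ∎

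## 6. The length formula

Assume that $M\ge M_0=C+4N^2$, and fix a diagram of $g(u,v)$ with $K$ mixed crossings. Let $u'$ and $v'$ be the strings of the red and of the blue letters of its moves.

Assign a number $\eta$ to each move. Set $\eta=1$ if the move has exactly one color, $\eta=s$ if it has both colors and is not cheap, and $\eta=0$ otherwise. The moves align $u'$ with $v'$, so $\sum\eta\ge\delta_s(u',v')$. By Section 4, each move has a real *surplus* $z\ge0$ defined by
$$\kappa=(q-1)\mathbf 1_{\rm red}+(p-1)\mathbf 1_{\rm blue}+\eta+2z.$$
Summing over all moves, we obtain
$$K\ \ge\ \delta_s(u',v')+\sum_{\rm red}(q-1+z)+\sum_{\rm blue}(p-1+z). \tag{6.1}$$

**Lemma 6.1.** *We have $\sum_{\rm red}(q-1+z)\ge(q-1)k+\delta_s(u,u')$.*

*Proof.* If a move is not red, some blue strand has no mixed crossing in it. The terms of the red path before and after the move then consist of the same single curve. Cut all such moves out of the red path. This leaves a path of multicurves, and does not affect the red offsets modulo constants.

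Divide this path into blocks as follows. Start at the first term, with $h=0$. Given a term that misses $c_h$, with $h<k$, go to the first term from there on that misses some $c_m$ with $m>h$, and take the least such $m$. By Lemma 5.2, the block so obtained consists of whole red moves. The next block starts there, with $m$ in place of $h$.

Suppose that a block has $t$ moves, with string of letters $w$. Let $S$ be the sum of $q-1+z$ over these moves. We claim that
$$S\ge(q-1)(m-h)+\delta_s(u_{h+1}\cdots u_m,\,w). \tag{6.2}$$

- *Case 1: $m=h+1$.* By (5.1) we have $t\ge1$, and $w=u_m$ if $t=1$. If $t\ge2$, then
$$\delta_s(u_m,w)\le t-1+s\le(s+1)(t-1)\le(q-1)(t-1).$$
Since $S\ge(q-1)t$, inequality (6.2) follows.

- *Case 2: $m\ge h+2$.* Every red move satisfies $\kappa\le N+2z\le N(q-1+z)$. By Lemma 5.1,
$$NS\ge(m-h-1)(M-C)\ge2N^2(m-h).$$
We also have $S\ge2t$. Averaging the two bounds gives $S\ge N(m-h)+t$. This implies (6.2), because the distance in it is at most $m-h+t$.

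Each red move after the last block contributes at least $1$ to the sum, which pays for the deletion of its letter. Adding up the blocks completes the proof. ∎

**Theorem 6.2.** *For $M\ge M_0$ and all strings $u,v$,*
$$\lambda(u,v)+\delta_s(u,v)\le\|g(u,v)\|\le\lambda(u,v)+\delta_2(u,v).$$

*Proof.* The upper bound is Lemma 3.2. For the lower bound, combine (6.1) with Lemma 6.1 for both colors. The triangle inequality gives
$$K\ge(q-1)k+(p-1)k'+\delta_s(u,v).$$
The signed number of crossings between two red strands is an invariant of the braid: it is the exponent sum in the $\sigma_i$ after the blue strands are forgotten. The same holds for the blue strands. So the diagram has at least $Mp(p-1)k+Mq(q-1)k'$ monochrome crossings. ∎

**Corollary 6.3.** *Theorem B holds.*

*Proof.* Fix $p,q\ge4$ and $M=M_0$. A word for the component of $g(u,v)$ in $G$ has length $O(|u|+|v|)$ and can be written in linear time. Its geodesic length determines $\operatorname{lcs}(u,v)$. Under the Strong Exponential Time Hypothesis, $\operatorname{lcs}$ cannot be computed in time $O(\ell^{2-\epsilon})$ on binary strings of length at most $\ell$ [BK15]. ∎

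## 7. Languages of geodesics

**Theorem 7.1.** *For $n\ge5$, the language of geodesic words of $G$ is not regular.*

*Proof.* Fix $p,q\ge3$ and $M=M_0$. Take the diagrams of
$$(\beta^{-1}\tau'^M)^N,\qquad(\alpha\beta\,\tau^M\tau'^M)^N,\qquad(\alpha^{-1}\tau^M)^N$$
described in the proof of Lemma 3.2. Up to powers of the central element $\rho^N$, they give words $X,Y,Z$ in the standard generators.

The word $X^mY^lZ^m$ represents the component in $G$ of $g(u,v)$, where $u={+}^{Nl}{-}^{Nm}$ and $v={-}^{Nm}{+}^{Nl}$. Its length is $\lambda(u,v)+2Nm$. If $l=m$, it is geodesic by Lemma 2.1 and Theorem 6.2. If $l<m$, it is not geodesic, because $\delta_2(u,v)\le2Nl$.

A finite automaton that accepts $X^mY^mZ^m$, with $m$ larger than its number of states, also accepts $X^mY^lZ^m$ for some $l<m$. ∎

A normal form may select any geodesic for a given element. So, for the second part of the Main Theorem, we need to describe all the geodesics of suitable elements.

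Assume from now on that $p,q\ge4$. For $m\ge1$, let
$$u={+}^{m+1}{-}^m,\qquad v={-}^m{+}^{m+1},\qquad k=k'=2m+1,$$
and choose $M\ge M_0$ with $M-C>2Nk$. A common subsequence of $u$ and $v$ uses only one symbol, so the only longest one consists of all the plus signs.

Fix a diagram $\mathcal D$ of $g(u,v)$ with the minimal number of crossings. By Theorem 6.2 and its proof, $\mathcal D$ has $K=Nk-2(m+1)$ mixed crossings. Proposition 5.3 gives periods $P_0,\dots,P_k$ for $u$, and periods $P'_0,\dots,P'_k$ for $v$.

A *red lap* is a move whose mixed crossings consist of one red strand crossing each blue strand once, with $(\Delta a,\Delta b)=(\pm e_i,0)$. *Blue laps* are defined symmetrically.

**Lemma 7.2.** *The moves of $\mathcal D$ are, in order: $m$ blue laps with letter $-$, then $m+1$ cheap moves with letter $+$, then $m$ red laps with letter $-$.*

*Proof.* The periods $P_h$ divide the red moves into $k$ nonempty blocks and a remainder. Call a red move *plain* if it forms a block by itself. Its letter is then the corresponding letter of $u$. Let $k+f$ be the number of red moves.

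We claim that twice the number of cheap moves that are not plain is at most $qf$, with equality only if $f=0$. A move in the remainder contributes at most $2<q$. A block with $t\ge3$ moves contributes at most $2t<q(t-1)$. A block with two moves contains at most one cheap move, and so contributes at most $2<q$. Indeed, two cheap moves would make some vector $\pm e_i\pm e_{i'}\pm e_{i''}$ constant, by (5.1). Since $p\ge4$, this vector would be zero, but its entries have an odd sum.

The same claim holds for the blue moves, with $f'$ in place of $f$. By Section 4, every move satisfies
$$\kappa\ge q\mathbf 1_{\rm red}+p\mathbf 1_{\rm blue}-2\cdot\mathbf 1_{\rm cheap}. \tag{7.1}$$
Hence $K\ge Nk-2\mu$, where $\mu$ counts the cheap moves that are plain for both colors. These moves define a common subsequence of $u$ and $v$, so $\mu\le m+1$.

Therefore all the inequalities are equalities. We get $f=f'=0$, every move has a color, and the cheap moves pair up all the plus signs. The other moves are $m$ blue moves before them and $m$ red moves after them.

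Each of the first $m$ moves is not red, so we can take $\Delta a=0$. It has $\kappa=p$ by equality in (7.1). Each red strand then has exactly one mixed crossing, which forces $\Delta b=\pm e_j$. So the move is a blue lap. The last $m$ moves are treated symmetrically. ∎

**Lemma 7.3.** *At every mixed crossing of $\mathcal D$, the red strand passes over the blue one.*

*Proof.* Let $\Omega=(\mathbb R/N\mathbb Z\times\mathbb R)\setminus\{0\}$. The preimage of the ray $\{0\}\times(-\infty,0)$ cuts the universal cover of $\Omega$ into *sheets*. Fix one sheet $\Omega_0$.

The position of the red strand $i$ minus the position of the blue strand $j$ describes a path in $\Omega$. Lift it to a path $\omega_{ij}$ starting in $\Omega_0$. Say that the pair $(i,j)$ is *good* at time $t$ if $\omega_{ij}(t)\in\Omega_0$. Each lift of the ray separates the cover, so $\omega_{ij}$ changes sheet exactly when $i$ passes under $j$. By Lemma 7.2, each pair crosses at most once in each move. So it is enough to show that all pairs are good in all separated periods.

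*Claim. In the period $P_h$, for fixed $j$, the goodness of $(i,j)$ does not depend on $i$.*

Take an arc $\gamma$ joining the red base points $i$ and $i'$ inside the disk bounded by $c_h$. For any diagram, subtracting the position of the strand $j$ from $H_t(\gamma)$ gives a path in $\Omega$. Its lift starting at $\omega_{ij}(t)$ ends at $\chi\,\omega_{i'j}(t)$, for some deck transformation $\chi$. By continuity, $\chi$ is determined at $t=0$, so it does not depend on the diagram.

Suppose that the disk bounded by $H_t(c_h)$ can be isotoped, within the punctured annulus, off the meridian of the strand $j$. Then the above path is homotopic, relative to its endpoints, to one avoiding the ray. So $\omega_{ij}(t)$ and $\chi\,\omega_{i'j}(t)$ lie in the same sheet.

This hypothesis holds at the end of the defining diagram of $R(u_1\cdots u_h)$, in which all pairs are always good. Hence $\chi\Omega_0=\Omega_0$.

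It also holds for $\mathcal D$ during $P_h$. Indeed, $H_t(c_h)$ can be moved off the two meridians of the full path, into the red strip, by removing innermost bigons in the punctured torus. The circle $\mathbb T\setminus\mathbb A$ meets the boundary of such a bigon at most once. By parity it does not meet it at all, so the bigon lies in $\mathbb A$. The claim follows, and so does its analogue for $P'_h$ with the colors exchanged.

We conclude by induction on the moves. For $h\le2m$, the moves numbered $h$ and $h+1$ are both blue, so the separated period between them is $P'_h$. During move $h$, every red strand $i$ avoids some blue strand $j$. The pair $(i,j)$ stays good, so all pairs are good in $P'_h$ by the claim.

For $h>2m$, the separated period after move $h$ is $P_{h-m}$. During move $h$, every blue strand avoids some red strand, and the same argument applies. ∎

**Lemma 7.4.** *Consider a diagram of a color-preserving braid $x$, with $H$ monochrome crossings. Suppose that each move is a lap or is cheap, and that red passes over blue at each mixed crossing. If $u'$ and $v'$ are the strings of red and blue letters, then*
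$$\|x\|\le H+q|u'|+p|v'|-2\operatorname{lcs}(u',v').$$

*Proof.* Write the change of offsets of each move as $(\pm e_i,0)$, $(0,\pm e_j)$, or $\pm(e_i,e_j)$. Choose a red and a blue strand whose entries are zero. These two strands do not cross during the move.

Let $\theta(t)$ be a continuous angle that follows the chosen blue strand during each move, and stays within the arc spanned by the blue strands during each separated period. Define $\theta'(t)$ in the same way from the red strands. Then $\theta(t)\ne\theta'(t)$ for all $t$. A red strand passes through $\theta$ exactly once in each red move, in the direction given by its letter, and at no other time. The same holds for the blue strands and $\theta'$.

Apply an isotopy of the circle of angles that makes $\theta$ and $\theta'$ constant. Then return to the base points without crossings, keeping the red strands off $\theta$ and the blue strands off $\theta'$. This multiplies $x$ on the right by a power of $\rho$.

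Since red passes over blue, we can push the red strands into the upper half of $\mathbb A$ and the blue strands into the lower half. Cut the upper half along $\theta$ and the lower half along $\theta'$. Each passage through a cut gives a factor $\alpha^{\pm1}$ or $\beta^{\pm1}$. Each monochrome crossing gives a red or blue generator, or its inverse. Now apply Lemma 3.2. ∎

**Theorem 7.5.** *For $n\ge7$, no regular language of geodesic words maps onto $G$.*

*Proof.* Suppose that such a language is accepted by a deterministic automaton with $Q$ states. Take $p,q\ge4$ and $m=QN$, and define $u,v,M$ as above. Write $g(u,v)=w\rho^e$, where $w$ is an accepted word. The diagram of $w\rho^e$ is minimal, so Lemmas 7.2 and 7.3 apply to it.

A prefix of $w$ that ends in a separated period determines a state of the automaton and one of $N$ colorings of $\mathbb Z/N$. The first $m$ moves are bounded by $m+1$ separated periods. So two of these periods contain the ends of prefixes with the same state and the same coloring. The subword $X$ between them contains at least one blue lap and no other kind of move. In the same way, the last $m$ moves give a subword $Z$ that contains at least one red lap and no other kind of move.

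Replace $X$ with $X^3$ and $Z$ with $Z^3$. The resulting word $\hat w$ is accepted. Each of its letters is read with the same coloring as the letter of $w$ that it copies. So the diagram of $\hat w\rho^e$ satisfies the hypotheses of Lemma 7.4, with
$$u'={+}^{m+1}{-}^{m_1},\qquad v'={-}^{m_2}{+}^{m+1},\qquad m_1,m_2\ge m+2.$$
This diagram has exactly $m+1$ cheap moves. Hence $\hat w$ has length $H+q|u'|+p|v'|-2(m+1)$, where $H$ is its number of monochrome crossings. On the other hand, the minus signs give $\operatorname{lcs}(u',v')\ge m+2$. By Lemma 7.4, $\hat w$ is not geodesic, which is a contradiction. ∎

## References

- [Beh06] J. Behrstock, *Asymptotic geometry of the mapping class group and Teichmüller space*, Geom. Topol. 10 (2006).
- [BDM09] J. Behrstock, C. Druţu, L. Mosher, *Thick metric spaces, relative hyperbolicity, and quasi-isometric rigidity*, Math. Ann. 344 (2009); numbering as in arXiv:math/0512592.
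- [BBF15] M. Bestvina, K. Bromberg, K. Fujiwara, *Constructing group actions on quasi-trees and applications to mapping class groups*, Publ. Math. IHÉS 122 (2015).
- [B+] R. Blasco-García, M. Cumplido, D. Holt, R. Morris-Wright, S. Rees, *Rewriting in Artin groups without $A_3$ or $B_3$ subdiagrams*.
- [BK15] K. Bringmann, M. Künnemann, *Quadratic conditional lower bounds for string problems and dynamic time warping*, FOCS 2015.
- [CM04] R. Charney, J. Meier, *The language of geodesics for Garside groups*, Math. Z. 248 (2004).
- [CP03] R. Charney, D. Peifer, *The $K(\pi,1)$-conjecture for the affine braid groups*, Comment. Math. Helv. 78 (2003).
- [CP14] R. Charney, L. Paris, *Convexity of parabolic subgroups in Artin groups*, Bull. Lond. Math. Soc. 46 (2014).
- [E+92] D. Epstein et al., *Word Processing in Groups*, Jones and Bartlett, 1992.
- [HR12] D. Holt, S. Rees, *Artin groups of large type are shortlex automatic with regular geodesics*, Proc. Lond. Math. Soc. 104 (2012).
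- [KP02] R. Kent, D. Peifer, *A geometric and algebraic description of annular braid groups*, Internat. J. Algebra Comput. 12 (2002).
- [Man10] J. Mangahas, *Uniform uniform exponential growth of subgroups of the mapping class group*, Geom. Funct. Anal. 19 (2010).
- [MM00] H. Masur, Y. Minsky, *Geometry of the complex of curves II: hierarchical structure*, Geom. Funct. Anal. 10 (2000).
- [MM06] J. Mairesse, F. Mathéus, *Growth series for Artin groups of dihedral type*, Internat. J. Algebra Comput. 16 (2006).
- [MS17] J. McCammond, R. Sulway, *Artin groups of Euclidean type*, Invent. Math. 210 (2017).
- [NS95] W. Neumann, M. Shapiro, *Automatic structures, rational growth, and geometrically finite hyperbolic groups*, Invent. Math. 120 (1995).
- [NS97] W. Neumann, M. Shapiro, *Regular geodesic normal forms in virtually abelian groups*, Bull. Austral. Math. Soc. 55 (1997).
- [O26a] OpenAI, *Harmonic heights and the Artin $K(\pi,1)$ conjecture*, preprint, github.com/openai/math, 2026.
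- [O26b] OpenAI, *Parabolic intersections in Artin groups*, preprint, ibid.
- [O26c] OpenAI, *An Artin group with no geometric CAT(0) action*, preprint, ibid.
- [PR91] M. Paterson, A. Razborov, *The set of minimal braids is co-NP-complete*, J. Algorithms 12 (1991).
- [PS21] G. Paolini, M. Salvetti, *Proof of the $K(\pi,1)$ conjecture for affine Artin groups*, Invent. Math. 224 (2021).
- [Sab04] L. Sabalka, *Geodesics in the braid group on three strands*, Contemp. Math. 360 (2004).
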